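\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,latexsym}
\newcommand{\pfbox}{\hfill\mbox{$\Box$}}
\newcommand{\RR}{\mathcal R}
\newcommand{\Nn}{\mathsf N}
\newcommand{\Dd}{\mathsf D}
\newcommand{\jj}{\mathrm j}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A Pole--Zero Dichotomy for Robust Consensus of\\ Heterogeneous Multi-Agent Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider output consensus of heterogeneous continuous-time linear agents that measure only relative outputs and exchange no controller states. We determine when such a network can be made robust as a whole. For an agent with $p$ outputs, let $h$ and $g$ be the largest geometric multiplicities of a pole and of a zero in the open right half plane. If $h+g\le p$ for all agents, then local linear time-invariant controllers, designed from a bound on the connectivity, achieve consensus. Their margin against independent multiplicative uncertainty in all agents is bounded below independently of the graph and the number of agents. The condition is generic for $p\ge2$, however many unstable poles and zeros there are. If it fails, local design is impossible for weakly connected graphs, even without uncertainty. Moreover, on a ring of $N$ such agents, every linear time-invariant protocol is destabilized by a perturbation of one agent that is exponentially small in $N$. For scalar agents we obtain a zero--one law: on growing unweighted undirected networks with one controlled agent, the best margin is either exactly one or tends to zero.
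\end{abstract}

\section{Introduction}

Consensus of a linear multi-agent system (MAS) is well understood when neighboring controllers may exchange their internal states. Observer-based protocols then exist over every connected digraph, for identical agents \cite{ldch} and, under local conditions, for heterogeneous ones \cite{gyss,wsa}. Alvergue, Pandey, Gu and Chen \cite{apgc} showed that the gains of such a protocol can be computed agent by agent through LQG/LTR or $\mathcal H_\infty$ loop shaping, with the reference sent to a single agent. Each loop is then robust when viewed in isolation. They left open what local robustness implies for the network.

The question is hardest when the controllers do not communicate, so that an agent knows only its output relative to its neighbors. In this setting even nominal solvability has remained unsettled. Low-gain designs cover agents with no poles in the open right half plane \cite{ssb}, and high-gain designs cover minimum-phase agents \cite{gss}. For identical agents, Stoorvogel, Saberi and Zhang \cite{ssz} gave solvability conditions built on these two classes. Their conditions are necessary for single-input agents but only sufficient for multi-input agents. For heterogeneous agents there are sufficient conditions of small-gain type \cite{hy} and of small-phase type \cite{wcq}. Recent adaptive protocols aim at approximate synchronization \cite{ssn}. As for collective robustness, the radius guaranteed in \cite{ttm} shrinks with the Laplacian eigenratio, and standard high-order protocols lose stability as the network grows \cite{tms}. These results concern particular protocols and do not say whether the loss can be avoided.

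We answer both questions for linear time-invariant (LTI) protocols without communication. Let $h$ and $g$ be the largest geometric multiplicities of a pole and of a zero of an agent in the open right half plane, and let $p$ be the number of outputs. Under the classical conditions for robust regulation of a single agent, we prove that
\begin{equation}\label{cond}
 h+g\le p
\end{equation}
is necessary and sufficient for local design at every level of connectivity. It is also necessary and sufficient for a collective stability margin that is independent of the graph (Theorem~\ref{main}). The two known classes are the cases $h=0$ and $g=0$. A generic agent has $h\le1$ and $g\le1$, so (\ref{cond}) holds for almost all agents with two or more outputs, including unstable non-minimum-phase ones. When (\ref{cond}) fails, the margin on a ring is exponentially small for all controllers, even if they have arbitrary order, differ from agent to agent and are tuned to the graph. For scalar agents we also bound the margin on every undirected graph. A corollary gives the exact solvability condition for identical multi-input agents.

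Several tools are borrowed. Gain margin optimization by interpolation is developed in \cite{kt}, and its multivariable forms in \cite{ct,mv}. In particular Maeda and Vidyasagar \cite{mv} characterized infinite gain margin of a single multivariable loop, and we claim no priority for single-loop margins. Lemma~\ref{flat} combines Bode's idea of a loop with flat phase with the classical averaging of peak functions. The reduction of a network to a local small-gain test is standard \cite{hy}. The ring estimate uses the accumulation of gain along a string that underlies string instability \cite{sph}. The new steps are a triangular form shared by different agents, a loop design that keeps this form under unstructured uncertainty, and lower bounds on fragility that cover all decentralized LTI controllers.

Throughout, $\Omega=\{s:\re s\ge0\}\cup\{\infty\}$ and $\jj=\sqrt{-1}$. The ring of real rational functions without poles in $\Omega$ is $\RR$. It is a principal ideal domain, and $a$ divides $b$ when every zero of $a$ in $\Omega$ is a zero of $b$ of at least the same order \cite{v}. A square matrix over $\RR$ is unimodular if its inverse is also over $\RR$. We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, and $\spr$ for the spectral radius. The matrix of $k\times k$ minors of $F$ is $\wedge^kF$, and $\wedge^k(FG)=\wedge^kF\,\wedge^kG$. If $F(s)$ is analytic, then $\ln\|F\|$ and $\ln\spr F$ are subharmonic; the latter is Vesentini's theorem \cite{r}.

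\section{Preliminaries}

This section fixes the network model, states the problem, and proves the two lemmas on which the design rests.

\subsection{Graphs and Weight Matrices}

Nodes $1,\dots,N$ are agents and node $0$ is the reference. Agent $i$ gives weight $a_{il}\ge0$ to node $l$, with $a_{ii}=0$. The graph is {\it connected} if a path of positive weights leads from every agent to node $0$. It is {\it undirected} if $a_{il}=a_{li}$ for $i,l\ge1$. Put
\[
 w_{il}=a_{il}\Big/\sum_{k=0}^Na_{ik},\qquad W=[\,w_{il}\,]_{i,l=1}^N,\qquad M=I-W .
\]
For a connected graph $\spr W<1$, and $M$ is an $M$-matrix with positive principal minors; compare \cite[Lemma 1]{apgc}. The closer $\spr W$ is to one, the more weakly the network is tied to the reference.

\subsection{Problem Formulation}

The agents and the reference are
\[
 \dot x_i=A_ix_i+B_iu_i,\quad y_i=C_ix_i\in\mathbb R^p,\qquad
 \dot x_0=A_0x_0,\quad y_0=C_0x_0 ,
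\]
where $C_0\ne0$ and the eigenvalues of $A_0$ lie on the imaginary axis. Let $P_i(s)=C_i(sI-A_i)^{-1}B_i$. The models are drawn from a finite list of {\it types}. A {\it network} is a connected graph of any size with a type assigned to each agent. A {\it protocol} consists of proper real rational controllers
\begin{equation}\label{prot}
 u_i=-K_i(s)\zeta_i,\qquad \zeta_i=\sum_{l=0}^Nw_{il}(y_i-y_l).
\end{equation}
It {\it achieves consensus} if the closed loop of agents and controllers is Hurwitz and $y_i(t)-y_0(t)\to0$ for all $i$ and all initial states.

To model uncertainty, we replace $y_i=C_ix_i$ by $y_i=G_i(s)C_ix_i$, where $G_i=I+\Delta_i\in\RR^{p\times p}$ has a stable realization. The {\it collective margin} of a protocol is the supremum of the $\delta$ such that consensus is achieved whenever $\|\Delta_i\|_\infty\le\delta$ for all $i$. It is at most one, since $\Delta_i=-I$ prevents tracking.

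\vspace{2mm}
\noindent{\bf Assumption (a):} Every type $(A,B,C)$ is stabilizable and detectable, and
\[
 \Sigma(s)=\begin{bmatrix}sI-A&B\\ C&0\end{bmatrix}
\]
has full row rank at each eigenvalue of $A_0$.
\vspace{2mm}

These are the usual conditions for robust regulation of one agent \cite{d}. For a stabilizable and detectable type of order $n$, let $r$ be the normal rank of $P$. Assumption (a) gives $r=p$. Define
\[
 h(s)=\dim\ker(sI-A),\quad g(s)=n+r-\rank\Sigma(s),\quad
 h=\max_{\re s>0}h(s),\quad g=\max_{\re s>0}g(s).
\]

We recall some facts from \cite{v}. The Smith--McMillan form of $P$ over $\RR$ has nonzero entries $n_k/d_k$, $k=1,\dots,r$, with $n_k,d_k$ coprime, $n_k\mid n_{k+1}$ and $d_{k+1}\mid d_k$. At a finite $s\in\Omega$, exactly $h(s)$ of the $d_k$ and $g(s)$ of the $n_k$ vanish. For a right coprime factorization $P=\Nn\Dd^{-1}$,
\begin{equation}\label{ranks}
 \dim\ker\Dd(s)=h(s),\qquad \rank\Nn(s)=r-g(s).
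\end{equation}
If $K_i=Y_i^{-1}X_i$ are left coprime factorizations, minimally realized, then the perturbed closed loop is Hurwitz if and only if
\begin{equation}\label{char}
 \det\big[\diag(Y_i\Dd_i)+\diag(X_i)\,(M\otimes I)\,\diag(G_i\Nn_i)\big]
\end{equation}
has no zeros in $\Omega$.

Since $h(s)+g(s)\le r$ at each point, $h+g>r$ implies that $h,g\ge1$ and that the two maxima are attained at distinct points $s_{\rm p}$ and $s_{\rm z}$. In that case we write
\begin{equation}\label{beta}
 b(s)=\frac{s-s_{\rm z}}{s+\bar s_{\rm z}},\qquad \beta=|b(s_{\rm p})|\in(0,1).
\end{equation}

\subsection{Two Fundamental Lemmas}

The left factor in a Smith--McMillan decomposition depends on the agent. The first lemma shows that the left factors of all types can be made triangular in one constant basis.

\begin{lemma}\label{tri}
Given finitely many transfer matrices of normal rank $p$ with $p$ rows, there is an invertible $E\in\mathbb R^{p\times p}$ such that each of them can be written as
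\begin{equation}\label{form}
 P=H\,\big[\ \diag(n_1/d_1,\dots,n_p/d_p)\ \ \ 0\ \big]\,V,\qquad H=E^{-1}U,
\end{equation}
where $V$ is unimodular and $U\in\RR^{p\times p}$ is lower triangular with unit diagonal. Almost every $E$ has this property.
\end{lemma}

Proof: Choose $0\ne d\in\RR$ so that $Q=dP$ is a matrix over $\RR$. Its invariant factors are $q_k=dn_k/d_k$, and $\pi_k=q_1\cdots q_k$ is the greatest common divisor of its $k\times k$ minors. Thus $\wedge^kQ/\pi_k$ is a matrix over $\RR$ that vanishes nowhere in $\Omega$.

Let $E_k$ consist of the first $k$ rows of $E$. We require, for all $k$, that the row vector $\wedge^kE_k\wedge^kQ/\pi_k$ vanish nowhere in $\Omega$. Where $Q(s)$ has full row rank, this holds for every invertible $E$. At each of the finitely many other points it says that a polynomial in $E$ is nonzero. That polynomial is not identically zero, because a permutation matrix can select any row of $\wedge^kQ/\pi_k$. Hence almost every real $E$ meets the requirement for all the given matrices.

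Column operations over $\RR$ give the Hermite form $EQ=[\,F\ \ 0\,]V$, with $F$ lower triangular and $V$ unimodular. The greatest common divisor of the $k\times k$ minors of $E_kQ$ is $F_{11}\cdots F_{kk}$, and by the choice of $E$ it is also $\pi_k$. We may therefore take $F_{kk}=q_k$. For $l>k$, the minor of $F$ with rows $1,\dots,k-1,l$ and columns $1,\dots,k$ equals $\pi_{k-1}F_{lk}$. It is divisible by $\pi_k$, so $q_k\mid F_{lk}$. Hence $U=F\diag(q_k)^{-1}$ has entries in $\RR$. Division by $d$ gives (\ref{form}). \pfbox

\vspace{2mm}
The second lemma provides scalar loops whose phase is almost zero wherever the gain is neither very large nor very small.

\begin{lemma}\label{flat}
Let $a_1,a_2\in\RR$ be coprime, and let $a_1$ have no zeros with $\re s>0$. For every $c\in a_1\RR$ and $\epsilon>0$ there is $\theta\in\RR$ such that
\[
 1-\theta\in a_1\RR,\qquad\theta\in a_2\RR,\qquad\|c\,\theta\|_\infty\le\epsilon,\qquad
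 \dist(\theta(s),[0,1])\le\epsilon\quad\forall\, s\in\Omega .
\]
\end{lemma}

Proof: If $a_1$ has no zeros in $\Omega$, take $\theta=0$. Otherwise let $\nu$ be their largest multiplicity. Let $\phi$ be the sum of $1/(s-\jj\omega)$ over the distinct finite zeros $\jj\omega$ of $a_1$, plus the term $s$ if $a_1(\infty)=0$. Then $\phi$ is real rational, $\re\phi\ge0$ on $\Omega$ away from its poles, and $a_1\phi\in\RR$. For $\kappa>0$ the function $f_\kappa=1-(1+\kappa\phi)^{-\nu}$ lies in $\RR$. It satisfies $1-f_\kappa\in a_1\RR$ and, on $\Omega$,
\[
 |f_\kappa|\le\min\{2,\ \nu\kappa|\phi|\},\qquad |1-f_\kappa|\le(\kappa|\phi|)^{-1}.
\]

Let $f$ be the average of $f_{\kappa_1},\dots,f_{\kappa_m}$, where $\kappa_l=\kappa m^{-2l}$. At any $s$, at most one $l$ has $1/m<\kappa_l|\phi(s)|<m$. Every other term is within $\nu/m$ of $0$ or $1$. Hence $\dist(f(s),[0,1])\le(\nu+2)/m$, and we fix $m$ to make this at most $\epsilon/2$. Also $1-f\in a_1\RR$ and $\|a_1f\|_\infty\le\nu\kappa\|a_1\phi\|_\infty$.

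Take $e_1,e_2\in\RR$ with $a_1e_1+a_2e_2=1$, and put $\theta=a_2e_2f=f-e_1a_1f$. Both divisibility conditions hold. As $\kappa\to0$, both $\|\theta-f\|_\infty$ and $\|c\,\theta\|_\infty$ tend to zero. \pfbox

\section{Robust Output Consensus}

This section shows that (\ref{cond}) is sufficient. Fix $E$ and the factors $H$ from Lemma~\ref{tri}, and define
\begin{equation}\label{d0}
 \delta_0=\min_{\rm types}\ \min_{s\in\Omega}\ \frac1{\|H(s)\|\,\|H(s)^{-1}\|}>0 .
\end{equation}
This number depends on the types and on $E$, but not on any graph. For $0<\sigma<1$ let
\[
 \mathcal A_\sigma=\{\Gamma\in\mathbb C^{p\times p}:\ \Gamma+\Gamma^*\ge2\sigma I,\ \|\Gamma\|\le1/\sigma\}.
\]
Let $\mathcal Z$ be the compact set of diagonal matrices $\tau$ with entries in $[0,1]$ and $(1-\tau_k)\tau_{k+1}=0$ for all $k<p$. Its members have the form $\diag(I_{k-1},\tau_k,0)$. They describe an agent in which at most one loop has a gain other than zero or infinity. For such an agent, full-block uncertainty cannot destroy triangularity.

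\begin{lemma}\label{stair}
If $\tau\in\mathcal Z$ and $\Gamma\in\mathcal A_\sigma$, then $\Xi=I-\tau+\Gamma\tau$ is invertible. The matrix $\Theta=\Gamma\tau\,\Xi^{-1}$ is lower triangular, with diagonal entries of modulus at most one.
\end{lemma}

Proof: For a vector $x$ put $\mu_1=(\tau x)^*\Gamma\tau x$ and $\mu_2=x^*\tau(I-\tau)x\ge0$. Then $\re\mu_1>0$ unless $\tau x=0$. If $\Xi x=0$, then $\mu_1+\mu_2=(\tau x)^*\Xi x=0$. So $\tau x=0$, and $x=\Xi x=0$.

Write $\tau=\diag(I_{k-1},\tau_k,0)$. Since $\Theta=I-(I-\tau)\Xi^{-1}$, its first $k-1$ rows are those of $I$. For $l>k$ the $l$th unit vector is fixed by $\Xi$ and annihilated by $\tau$, so the $l$th column of $\Theta$ is zero. Thus $\Theta$ is lower triangular.

An eigenvalue $\lambda$ of $\Theta$ satisfies $\Gamma\tau x=\lambda\Xi x$ for some $x\ne0$. If $\tau x=0$, then $\lambda=0$. Otherwise $\lambda=\mu_1/(\mu_1+\mu_2)$, which has modulus at most one. \pfbox

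\begin{theorem}\label{suff}
Suppose that {\rm Assumption (a)} holds and that $h+g\le p$ for every type. Let $\rho,\sigma\in(0,1)$. Then there is one controller for each type such that every network with $\spr W\le\rho$ achieves consensus whenever
\begin{equation}\label{unc}
 H_i(s)^{-1}G_i(s)H_i(s)\in\mathcal A_\sigma\qquad\forall\,s\in\Omega,\ \ \forall\,i .
\end{equation}
In particular, for any $\delta<\delta_0$ the controllers can be chosen to have collective margin at least $\delta$ on all these networks.
\end{theorem}

Proof: We first fix a common norm. Choose $\gamma$ with $1<\gamma<1/\rho$. Consider the matrices $U\Theta U^{-1}$, where $U$ is a value on $\Omega$ of the triangular factor of some type and $\Theta$ is as in Lemma~\ref{stair}. They form a compact set of lower triangular matrices with diagonal entries of modulus at most one. Conjugation by $J=\diag(1,\vartheta,\dots,\vartheta^{p-1})$ multiplies the $(k,l)$ entry by $\vartheta^{k-l}$. So for a small $\vartheta>0$,
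\begin{equation}\label{Jn}
 \big\|JU\,\Gamma\tau(I-\tau+\Gamma\tau)^{-1}U^{-1}J^{-1}\big\|<\gamma
\end{equation}
for all such $U$, all $\Gamma\in\mathcal A_\sigma$ and all $\tau\in\mathcal Z$. By compactness there is $\epsilon>0$ such that the inverse exists and (\ref{Jn}) persists for every complex diagonal $\tau$ with
\begin{equation}\label{near}
 \dist(\tau_k,[0,1])\le\epsilon\quad(k\le p),\qquad|(1-\tau_k)\tau_{k+1}|\le\epsilon\quad(k<p).
\end{equation}

Next we design the controller of one type. Let $\alpha\in\RR$ be the minimal polynomial of $A_0$ divided by the power of $s+1$ of the same degree. By Assumption (a), $n_k$ and $\alpha d_k$ are coprime. For $k>h$, the function $\alpha d_k$ has no zeros with $\re s>0$. For $k\le h$, the function $n_k$ has none, because $h\le p-g$. We apply Lemma~\ref{flat} repeatedly.
\begin{itemize}
\item For $k=h+1,\dots,p$, in this order, take $a_1=\alpha d_k$, $a_2=n_k$ and $c=1-t_{k-1}$, with $c=0$ when $k=h+1$. Set $t_k=\theta$.
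\item For $k=h,\dots,1$, in this order, take $a_1=n_k$, $a_2=\alpha d_k$ and $c=t_{k+1}$, with $c=0$ when $k=p$. Set $t_k=1-\theta$.
\end{itemize}
The hypothesis $c\in a_1\RR$ holds because $d_k\mid d_{k-1}$ and $n_k\mid n_{k+1}$. The matrix $t=\diag(t_k)$ satisfies (\ref{near}) at every point of $\Omega$, and
\[
 t_k=n_k\xi_k,\qquad1-t_k=d_k\eta_k,\qquad\xi_k\in\RR,\quad\eta_k\in\alpha\RR .
\]
Since $P$ is strictly proper, $n_k(\infty)=0$, and hence $\eta_k(\infty)\ne0$. The controller
\begin{equation}\label{K}
 K=V^{-1}\begin{bmatrix}\diag(\xi_k/\eta_k)\\0\end{bmatrix}H^{-1}
\end{equation}
is therefore proper. It stabilizes $P$, because $n_k\xi_k+d_k\eta_k=1$ and $H,V$ are unimodular. Its complementary sensitivity is $T=PK(I+PK)^{-1}=HtH^{-1}$.

Now perturb this local loop by $G$. Put $\Gamma=H^{-1}GH$ and $\Xi=I-t+\Gamma t$. Then $\det(I+(G-I)T)=\det\Xi$ has no zeros in $\Omega$, so the perturbed local loop is Hurwitz. Its sensitivity and complementary sensitivity are
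\[
 S_G=H(I-t)\Xi^{-1}H^{-1},\qquad T_G=H\,\Gamma t\,\Xi^{-1}H^{-1}.
\]
Every entry of $S_G$ is divisible by $\alpha$. By (\ref{Jn}), $T_G(s)$ has norm less than $\gamma$ on $\Omega$ with respect to the vector norm $\|x\|_*=\|JEx\|$. This norm is the same for all agents.

The network is the interconnection $y_i=T_{G_i}\sum_{l=0}^Nw_{il}y_l$ of these stable local loops. Suppose that $I-\diag(T_{G_i}(s))(W\otimes I)$ annihilates $(v_1,\dots,v_N)$ at some $s\in\Omega$. The nonnegative vector $\varrho$ with entries $\|v_i\|_*$ then satisfies $\varrho\le\gamma W\varrho$. As $\spr(\gamma W)<1$, this forces $\varrho=0$. Hence the closed loop is Hurwitz. The errors $e_i=y_i-y_0$ obey
\[
 e_i=T_{G_i}\sum_{l=1}^Nw_{il}e_l-S_{G_i}y_0
\]
up to decaying transients. The factor $\alpha$ in $S_{G_i}$ cancels all modes of $y_0$, so $e_i\to0$.

Finally, if $\|\Delta_i\|_\infty\le\delta<\delta_0$, then (\ref{unc}) holds with $\sigma=\min\{1-\delta/\delta_0,\ 1/2\}$. \pfbox

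\begin{remark}\label{local}{\em
The design is local. Apart from its own model and $A_0$, an agent needs only the common constants $E$ and $\epsilon$. The number of agents does not enter, and agents may join or leave without redesign as long as $\spr W\le\rho$. For scalar factors $G_i=g_i(s)I$, condition (\ref{unc}) does not involve $H_i$. It allows $g_i$ to take values in any prescribed compact subset of the open right half plane. Thus all agents can simultaneously and independently tolerate any prescribed finite range of positive gains, together with phase errors up to any prescribed angle below $90^\circ$. \pfbox}
\end{remark}

\begin{remark}\label{one}{\em
For $p=1$ we have $\delta_0=1$, which is optimal. Margins arbitrarily close to one are also possible for $p>1$ if every type has $h=0$ or $g=0$, and no imaginary point is both a pole and a zero of the same type. Then $n_p$ and $\alpha d_1$ are coprime, and Lemma~\ref{flat} gives one function that can serve as every $t_k$. For a scalar $\tau\in[0,1]$ and $G\in\mathcal A_\sigma$ we have $\|(1-\tau)x+\tau Gx\|\ge\|\tau Gx\|$. So $\tau G(I-\tau I+\tau G)^{-1}$ is a contraction, and the proof above applies with the Euclidean norm. \pfbox}
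\end{remark}

\section{Limits on Collective Robustness}

We now turn to agents that violate (\ref{cond}), and use the notation (\ref{beta}). The first result rules out local design.

\begin{theorem}\label{nolocal}
Let a stabilizable and detectable type satisfy $h+g>r$, and put $k=r-g+1$. If one controller stabilizes every network of such agents with $\spr W\le\rho$, then $\rho\le\beta^{1/k}<1$.
\end{theorem}

Proof: The network with one agent shows that the controller stabilizes $P$. We may then normalize $Y\Dd+X\Nn=I$, so that $T=\Nn X$. By (\ref{ranks}), $\rank T(s_{\rm z})<k$. For $v\in\ker\Dd(s_{\rm p})$ we have $X\Nn v=v$ at $s_{\rm p}$. Thus $T(s_{\rm p})$ fixes a subspace of dimension $h\ge k$. Consequently $\wedge^kT$ vanishes at $s_{\rm z}$ and has the eigenvalue $1$ at $s_{\rm p}$.

Consider rings in which each agent gives weight $\rho'\le\rho$ to its predecessor and weight $1-\rho'$ to the reference. The eigenvalues $\mu$ of their matrices $W$ are dense in the disc $|\mu|\le\rho$. For each of them $\det(I-\mu T)$ has no zeros in $\Omega$. The set of $\mu$ for which this determinant has a zero with $\re s>0$ is open by Rouch\'e's theorem, since the determinant equals $1$ at infinity. That set therefore misses the disc $|\mu|<\rho$, and $\spr T\le1/\rho$ on $\Omega$. The maximum principle for $\spr(\wedge^kT/b)$ gives $1/\beta\le\rho^{-k}$. \pfbox

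\begin{remark}\label{nominal}{\em
If the controllers may be tuned to the graph, nominal consensus is possible on every network under Assumption (a) alone. Use controllers of the form (\ref{K}) with $\alpha\mid\eta_k$. By Lemma~\ref{tri}, the nominal determinant (\ref{char}) is a product of $p$ determinants. The $k$th one belongs to the scalar plants $n_{ik}/(\alpha d_{ik})$ coupled through $M$. Under static diagonal gains it is a multi-affine function of the gains. At a given finite $s\in\Omega$, let $\mathcal I$ be the set of $i$ with $\alpha(s)d_{ik}(s)=0$. The coefficient of the product of the gains in $\mathcal I$ is a nonzero multiple of the principal minor of $M$ on $\mathcal I$. So there are no unstable decentralized fixed modes, and stabilizing decentralized controllers exist by \cite{wd}. The internal model $1/\alpha$ in every loop gives tracking. \pfbox}
\end{remark}

The next theorem shows that all such solutions are fragile. The {\it $N$-ring}, $N\ge2$, is the graph with $a_{i,i-1}=1$ for $i=1,\dots,N$, with $a_{1N}=1$, and with no other edges. Only agent $1$ sees the reference, and $w_{10}=w_{1N}=1/2$.

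\begin{theorem}\label{ring}
Let a type satisfy {\rm Assumption (a)} and $h+g>p$. Every protocol on the $N$-ring of such agents has collective margin at most
\[
 C\,N\beta^{N/p},
\]
where $C$ depends only on $p$. The controllers may differ, depend on $N$ and have any order. Whenever this bound is less than one, a perturbation of a single agent suffices.
\end{theorem}

Proof: Assume that the nominal closed loop is Hurwitz. Let $\mathcal C(s,\lambda)$ be the matrix in (\ref{char}) with all $G_i=I$ and with $w_{1N}=1/2$ replaced by a variable $\lambda$. Put $\chi=\det\mathcal C$. Then $\chi(\cdot,1/2)$ has no zeros in $\Omega$. We first show that $\chi$ has a root $\lambda$ very close to $1/2$ at some frequency.

Put $\Phi_i=Y_i\Dd+X_i\Nn$ and $\Psi_i=X_i\Nn$. The matrix $\mathcal C$ has diagonal blocks $\Phi_i$, subdiagonal blocks $-\Psi_i$ and the corner block $-\lambda\Psi_1$. Each $\Phi_i$ is invertible at infinity, hence as a rational matrix, and
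\[
 \chi=\det\big(I-\lambda\,\Phi_N^{-1}\Psi_N\cdots\Phi_1^{-1}\Psi_1\big)\prod_{i=1}^N\det\Phi_i .
\]
The coefficient of $\lambda^k$ is therefore, up to sign, the trace of the product of the $N$ matrices
\[
 \big(\det\Phi_i\cdot\wedge^k\Phi_i^{-1}\big)\,\wedge^kX_i\,\wedge^k\Nn .
\]
By Jacobi's identity the entries of the first factor are, up to sign, minors of $\Phi_i$, so they lie in $\RR$. The last factor is zero for $k>p$, and it vanishes at $s_{\rm z}$ for $k>p-g$. Since $h>p-g$, we obtain
\[
 \psi(s,\lambda):=\frac{\chi(s,\lambda)}{\chi(s,1/2)}=\sum_{k=0}^pc_k(s)\lambda^k,\qquad c_k\in\RR,
\]
where $c_k$ has a zero of order at least $N$ at $s_{\rm z}$ for all $k\ge h$.

At $\lambda=1$ the rows of $M$ sum to zero. Hence $\mathcal C(s_{\rm p},1)$ annihilates $(v,\dots,v)$ for every $v\in\ker\Dd(s_{\rm p})$, and $(\lambda-1)^h$ divides $\psi(s_{\rm p},\lambda)$. On the space of polynomials of degree at most $p$ that are divisible by $(\lambda-1)^h$, the largest modulus of a coefficient of degree at least $h$ is a norm. Since $\psi(s_{\rm p},1/2)=1$, some $k\ge h$ has $|c_k(s_{\rm p})|\ge2c$, where $c>0$ depends only on $p$. Applying the maximum principle to $c_k/b^N$, we find a finite $\omega\ne0$ with
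\[
 |c_k(\jj\omega)|\ge c\,\beta^{-N}.
\]

Let $\epsilon$ be the distance from $1/2$ to the roots $\lambda_l$ of $\psi(\jj\omega,\cdot)$. This polynomial is the product of at most $p$ factors $1-(\lambda-1/2)/(\lambda_l-1/2)$. Its coefficients are thus at most $(1+2/\epsilon)^p$ in modulus. It follows that $\min\{\epsilon,1\}\le C'\beta^{N/p}$, with $C'=3c^{-1/p}$. Put $C=32C'$. If $CN\beta^{N/p}\ge1$ there is nothing to prove. Otherwise there is a root $\lambda$ with $|\lambda-1/2|=\epsilon\le C'\beta^{N/p}<1/(32N)$.

It remains to turn this change of a link weight into a perturbation of one agent. All matrices below are evaluated at $\jj\omega$. Let $(v_1,\dots,v_N)$ be a nonzero left null vector of $\mathcal C(\jj\omega,\lambda)$. Put $z_i=v_iX_i$ and $z_{N+1}=\lambda z_1$. Then
\begin{equation}\label{null}
 v_iY_i\Dd+(z_i-z_{i+1})\Nn=0,\qquad i=1,\dots,N .
\end{equation}
The number $m=\max_i\|z_i\|$ is positive, for otherwise $\mathcal C(\jj\omega,1/2)$ would be singular. Some $l\le N$ satisfies $\|z_l-z_{l+1}\|\ge m/(8N)$. If not, we would have both $\|z_1\|\ge7m/8$ and $|1-\lambda|\,\|z_1\|\le m/8$, which is impossible as $|1-\lambda|\ge1/4$.

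The vector $2\lambda z_l-z_{l+1}$ has norm at least $m/(8N)-2\epsilon m\ge m/(16N)$. So there is a matrix $\Delta$ of rank at most one with
\[
 (2\lambda z_l-z_{l+1})\Delta=(1-2\lambda)z_{l+1},\qquad\|\Delta\|\le32N\epsilon .
\]
Equivalently, $(2\lambda z_l-z_{l+1})(I+\Delta)=2\lambda(z_l-z_{l+1})$. By (\ref{null}), the vector
\[
 (2\lambda v_1,\dots,2\lambda v_l,\ v_{l+1},\dots,v_N)
\]
is then a left null vector of the matrix in (\ref{char}) with $w_{1N}=1/2$, $G_l=I+\Delta$ and all other $G_i=I$. A matrix of rank one is the value at $\jj\omega$, $\omega\ne0$, of a matrix over $\RR$ whose $\mathcal H_\infty$ norm equals its norm \cite[proof of Theorem 9.1]{zdg}. This perturbation of agent $l$ creates a closed-loop pole at $\jj\omega$. \pfbox

\vspace{2mm}
The results so far combine into the main theorem.

\begin{theorem}\label{main}
Under {\rm Assumption (a)} the following statements are equivalent.
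\begin{itemize}
\item[{\rm(i)}] Every type satisfies $h+g\le p$.
\item[{\rm(ii)}] For each $\rho<1$ there is one controller per type that achieves consensus on all networks with $\spr W\le\rho$.
\item[{\rm(iii)}] There is $\delta>0$ such that, for each $\rho<1$, the controllers in {\rm(ii)} can be chosen with collective margin at least $\delta$.
\item[{\rm(iv)}] There is $\delta>0$ such that every network admits some protocol $(\ref{prot})$ with collective margin at least $\delta$.
\end{itemize}
\end{theorem}

Proof: Theorem~\ref{suff} shows that (i) implies (iii). Clearly (iii) implies both (ii) and (iv). Statement (ii) implies (i) by Theorem~\ref{nolocal}, and (iv) implies (i) by Theorem~\ref{ring}. \pfbox

\vspace{2mm}
For identical agents no right invertibility is needed. The next corollary gives the exact condition for the multi-input case of the problem studied in \cite{ssz}. It concerns agents without a reference that measure $\sum_la_{il}(y_i-y_l)$.

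\begin{cor}\label{homog}
Let $(A,B,C)$ be stabilizable and detectable, with transfer matrix of normal rank $r$. Then $h+g\le r$ if and only if, for each compact subset $\Lambda$ of the open right half plane, one LTI controller synchronizes the agent and controller states over all digraphs that have a spanning tree and have their nonzero Laplacian eigenvalues in $\Lambda$.
\end{cor}

Proof: Synchronization holds exactly when the controller stabilizes $\lambda P$ for each nonzero Laplacian eigenvalue $\lambda$ \cite{fm}. For necessity take $\Lambda=\{\lambda:|\lambda-1|\le\rho\}$ with $\rho$ close to one. The graphs in the proof of Theorem~\ref{nolocal} are admissible when node $0$ is regarded as an agent, so that proof applies.

For sufficiency use any Smith--McMillan decomposition of $P$. Choose $t_1,\dots,t_r$ as in Theorem~\ref{suff} with $\alpha=1$, and pad (\ref{K}) with zero blocks. Then
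\[
 \det(I+(\lambda-1)T)=\prod_{k=1}^r(1-t_k+\lambda t_k).
\]For small $\epsilon$, every factor has positive real part on $\Omega$ for all $\lambda\in\Lambda$. \pfbox

\vspace{2mm}
The loss of robustness is not peculiar to directed rings. For scalar agents it occurs on every weakly connected undirected graph.

\begin{theorem}\label{undir}
Let $p=1$, and let all agents have a pole at $s_{\rm p}$ and a zero at $s_{\rm z}$ in the open right half plane. On any connected undirected graph, the collective margin $\delta$ of any protocol satisfies
\[
 \delta\le4\exp\left(-\sqrt{\ln\frac1\beta\ \ln\frac1{1-\spr W}}\ \right).
\]
\end{theorem}

Proof: Assume $\delta>0$, and put $\gamma=1/\delta\ge1$ and $\epsilon=1-\spr W$. A diagonal similarity commutes with the agents, the controllers and the perturbations. We may therefore take $M$ symmetric, with unit diagonal, smallest eigenvalue $\epsilon$ and $\|M\|\le2$. Put
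\[
 L=\diag(P_iK_i),\qquad R=(I+LM)^{-1}L,\qquad \mathcal T=RM,\qquad\mathcal S=I-\mathcal T=(I+LM)^{-1}.
\]
By internal stability, $\mathcal S\diag(P_i)$ and $\diag(K_i)(I+ML)^{-1}$ are stable. Hence $R$ is stable, $R(s_{\rm p})=M^{-1}$ and $R(s_{\rm z})=0$.

The structured small-gain theorem \cite{zdg} gives $\spr(\Delta\mathcal T(\jj\omega))\le\gamma$ for all $\omega$ and all complex diagonal $\Delta$ with $\|\Delta\|\le1$. By the maximum principle applied to $\Delta\mathcal T/b$,
\begin{equation}\label{schw}
 \spr(\Delta\mathcal T(s))\le\gamma|b(s)|\qquad\forall\,s\in\Omega .
\end{equation}

First we bound $R$ near the zero. If $|b(s)|\le1/(4\gamma)$, then by (\ref{schw}) the matrix $I+\Delta\mathcal T(s)$ is invertible for all diagonal $\Delta$ with $\|\Delta\|<4$. The choice $\Delta=-I$ shows that $\mathcal S(s)$ is invertible, so $L(s)$ is finite. Now add a number $c$ with $|c|<3$ to the $i$th entry of this $\Delta$. The determinant of $I+\Delta\mathcal T$ becomes $(1+cL_{ii})\det\mathcal S$, so $|L_{ii}|\le1/3$. Therefore
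\begin{equation}\label{inner}
 \|R(s)\|\le\frac{1/3}{1-2/3}=1\qquad\text{if }|b(s)|\le1/(4\gamma).
\end{equation}

Next we bound $R$ on the imaginary axis. No $K_i$ is zero, since every agent is unstable. So at all but finitely many frequencies $Z=L^{-1}$ is finite and invertible, $R=(Z+M)^{-1}$ and $\mathcal S=RZ$. Let $|Z|$ be the diagonal matrix of moduli, and put $F=|Z|^{1/2}R|Z|^{1/2}$. This matrix is complex symmetric. By the Takagi factorization, $Fx=\|F\|\bar x$ for some $x\ne0$. Thus $\|F\|$ is an eigenvalue of $QF$ for a diagonal unitary $Q$. By a diagonal similarity it is also an eigenvalue of $Q'\mathcal S$ for a diagonal unitary $Q'$. The eigenvector $x'$ satisfies
\[
 \mathcal Tx'=(I-\|F\|Q'^{-1})x'.
\]
The diagonal entries of the matrix on the right have modulus at least $\|F\|-1$. So (\ref{schw}) gives $\|F\|\le1+\gamma=:\gamma_1$.

For $y=Rf$ we have $y^*My=y^*f-y^*Zy$, and hence
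\[
 \|M^{1/2}y\|^2\le|y^*f|+\||Z|^{1/2}y\|^2 .
\]
Taking $f=|Z|^{1/2}e$ with $\|e\|=1$ gives $\|M^{1/2}R|Z|^{1/2}\|^2\le\gamma_1+\gamma_1^2\le2\gamma_1^2$. The same bound holds for the transpose $|Z|^{1/2}RM^{1/2}$. Taking $f=M^{1/2}e$ then gives $\|M^{1/2}y\|^2\le\|M^{1/2}y\|+2\gamma_1^2$. Thus $\|M^{1/2}RM^{1/2}\|\le2\gamma_1\le4\gamma$, and by continuity
\begin{equation}\label{outer}
 \|R(\jj\omega)\|\le4\gamma/\epsilon\qquad\forall\,\omega .
\end{equation}

We have $\|R(s_{\rm p})\|=1/\epsilon$. If $\beta\le1/(4\gamma)$, then (\ref{inner}) forces $\epsilon=1$ and the claim is trivial. Otherwise apply the maximum principle to $\ln\|R\|$ on the annulus $1/(4\gamma)<|b(s)|<1$. From (\ref{inner}) and (\ref{outer}),
\[
 \ln\frac1\epsilon\le\left(1-\frac{\ln(1/\beta)}{\ln4\gamma}\right)\ln\frac{4\gamma}\epsilon .
\]
It follows that $\ln(1/\beta)\ln(1/\epsilon)\le(\ln4\gamma)^2$, which is the claim. \pfbox

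\begin{cor}\label{zeroone}
Consider $N$ identical scalar agents satisfying {\rm Assumption (a)}, on any connected undirected graph with unit weights in which one agent sees the reference. Let $\delta^*$ be the supremum of the collective margin over all protocols. If the agent has no pole or no zero in the open right half plane, then $\delta^*=1$. Otherwise $\delta^*\le4\exp\big(-\sqrt{\ln(1/\beta)\ln N}\,\big)$.
\end{cor}

Proof: The first case follows from Theorem~\ref{suff} with $\delta_0=1$. In the second, the Rayleigh quotient of the constant vector gives $1-\spr W\le1/\sum_{i,l}a_{il}\le1/N$, and Theorem~\ref{undir} applies. \pfbox

\begin{remark}\label{comm}{\em
Fast communication removes these limits. Suppose that the controllers exchange the states of the filter $\kappa\dot{\hat e}=-(M\otimes I)\hat e+\zeta$ and feed $\hat e_i$ to any local regulators, with complementary sensitivities $T_i$. The filter inserts the factor $I-\kappa s(\kappa sI+M)^{-1}\otimes I$ into the decoupled loops. This factor is uniformly bounded and tends to $I$ on bounded frequency bands as $\kappa\to0$. Since the $T_i$ are strictly proper, the network is stable for small $\kappa$, and its complementary sensitivity tends to $\diag(T_i)$ in $\mathcal H_\infty$. The collective margin thus approaches the smallest local margin. So (\ref{cond}) says exactly when a graph-independent margin can be had without communication. \pfbox}
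\end{remark}

\section{An Illustrative Example}

Take a constant reference and the scalar agent
\[
 P_{\rm a}(s)=\frac{s-2}{(s-1)(s+1)},
\]
for which $h=g=p=1$ and $\beta=1/3$. By Theorem~\ref{nolocal}, no local design exists for $\rho>1/3$. In the proof of Theorem~\ref{ring} we have $\psi(s_{\rm p},\lambda)=2-2\lambda$, so we can take $\epsilon\le3^{-N}$. The collective margin on the $N$-ring is therefore at most $32N3^{-N}$. For twenty agents this is less than $2\times10^{-7}$, whatever the controllers.

Now give the agent a second, stable and decoupled channel, so that $P_{\rm b}=\diag(P_{\rm a},\,1/(s+1))$. Here $h=g=1$ and $p=2$. The agent is unstable and non-minimum phase, so it belongs to neither of the two classical classes. With $u(s)=3(s-1)/(s+1)$, direct multiplication gives
\[
 \begin{bmatrix}1&1\\0&1\end{bmatrix}P_{\rm b}=
 \begin{bmatrix}1&0\\u&1\end{bmatrix}
 \begin{bmatrix}\dfrac1{s-1}&0\\0&\dfrac{s-2}{(s+1)^2}\end{bmatrix}
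 \begin{bmatrix}\dfrac{s-2}{s+1}&\dfrac{s-1}{s+1}\\[2mm]-3&-2\end{bmatrix}.
\]
The last factor has determinant one, so this is the form (\ref{form}). The first loop controls the sum of the two outputs. It contains the unstable pole but not the zero, and it is closed with high gain. The second loop contains the zero and is closed with low gain.

Here $H=\left[\begin{smallmatrix}1-u&-1\\u&1\end{smallmatrix}\right]$ has determinant one, and $|u|\le3$ on $\Omega$. Its condition number is at most its squared Frobenius norm, which is at most $27$. Planar point masses $I_2/s^2$ have the form (\ref{form}) with the same $E$ and $U=I$, and a smaller condition number. Hence any mixture of point masses and agents $P_{\rm b}$, of any size and on any connected digraph, admits local controllers with any prescribed collective margin below $1/27$.

\section{Conclusion}

For heterogeneous agents with relative output measurements and no communication, the inequality $h+g\le p$ decides both whether consensus controllers can be designed locally and whether the network can be made robust independently of its graph. When it holds, one local design gives both properties. When it fails, connectivity still guarantees nominal consensus, but every LTI solution on a long ring is exponentially fragile.

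The order and the bandwidth of our controllers grow as the connectivity bound $\rho$ approaches one, and Theorem~\ref{suff} concerns multiplicative uncertainty with a frequency-independent bound. A multiplicative perturbation is a normalized coprime factor perturbation of no larger size. The upper bounds of Theorems~\ref{ring} and~\ref{undir} therefore also apply to coprime factor margins, but we make no positive claim for those margins. The exact graph-independent margin of general multivariable agents remains open, as does the extension of Theorem~\ref{undir} to multivariable agents and to arbitrary digraphs.

\end{document}
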